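\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson stable solutions for SDEs: a short proof]
{Poisson Stable Solutions for Semi-Linear Stochastic Differential Equations: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper deals with the semi-linear stochastic equation
$$
dx(t)=(Ax(t)+F(t,x(t)))dt+G(t,x(t))dW(t)\quad (*)
$$
in a Hilbert space, where $A$ generates an exponentially stable semigroup and $F,G$ have a small Lipschitz constant. Cheban and Liu showed that the bounded solution of $(*)$ inherits in distribution the recurrence of $F$ and $G$, from periodicity to Poisson stability. We give a short proof of their theorem, based on the fact that each Picard iterate depends uniformly continuously on the coefficients. The proof needs neither a Gronwall-type lemma nor a contraction in $L^p$ with $p>2$, and it allows a larger Lipschitz constant.
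\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a continuous function from $\mathbb R$ to a metric space, and write $\varphi^h:=\varphi(\cdot+h)$. One calls $\varphi$ Poisson stable if $\varphi^{t_n}\to\varphi$ locally uniformly along some sequence $t_n\to+\infty$, and also along some sequence $t_n\to-\infty$. Periodic, quasi-periodic, almost periodic, almost automorphic and Birkhoff recurrent functions are all of this kind.

B. A. Shcherbakov \cite{Sch72,Sch75} found a way to handle these classes together. To show that a solution of a differential equation is recurrent in the same way as the right-hand side, it is enough to check that its translates converge whenever those of the right-hand side do. Such a solution is said to be \emph{uniformly comparable}.

D. Cheban and Z. Liu \cite{CL} carried this method over to the equation
\begin{equation}\label{SDE}
dx(t)=(Ax(t)+F(t,x(t)))dt+G(t,x(t))dW(t).
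\end{equation}
Their main result \cite[Theorem 4.6]{CL} says that, for a small Lipschitz constant, \eqref{SDE} has a unique bounded solution, and that convergence of translates of $(F,G)$ forces convergence in distribution of the translates of this solution. This holds both for locally uniform and for uniform convergence in time. Their proof estimates the difference of two solutions directly. It requires uniform integrability of the squared solution, which comes from a second contraction argument, in $L^p$, whose constants are followed as $p\downarrow2$. The two modes of convergence are then treated separately, one of them with a Gronwall-type lemma on the line.

In this paper we compare Picard iterates instead of solutions. The $k$-th iterate has a bounded fourth moment without any smallness assumption. By induction on $k$ and dominated convergence, it therefore depends uniformly continuously on $(F,G)$. The iterates converge uniformly with respect to $(F,G)$, so the same is true of the solution. Both modes of convergence follow from this one statement, and the only restriction on the Lipschitz constant is the one that makes the iteration converge in $L^2$.

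Almost periodicity in distribution had been studied before \cite{CL}; see e.g.\ \cite{DT,KMR}. The theorem of \cite{CL} was later extended to L\'evy noise \cite{LL}, to fractional noise \cite{ZLY} and to a time-dependent linear part \cite{CL2}, and Qiu and Wang \cite{QW} proved that the recurrent solution depends continuously on the coefficients. Closest to our approach is the work of P. Raynaud de Fitte \cite{R} (see also \cite{ZZ}), who simplified the almost periodic case by composing translations with the Wiener shift, so that almost periodicity can be obtained from a fixed point argument. We borrow this use of the shift. The compactness that comes with almost periodicity is not available in the general theorem, and the fourth moments of the iterates take its place. Passing a property from successive approximations to their uniform limit is, of course, a classical device.

The plan of the paper is the following.

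The second section fixes the notation and recalls Shcherbakov's theorem, the moment inequalities for stochastic integrals and the Wiener shift.

The third section contains the facts about linear equations that we need (Lemma \ref{lin}).

In the fourth section we prove the uniform continuity statement (Proposition \ref{key}) and deduce from it the theorem of Cheban and Liu (Theorem \ref{main}). No result of \cite{CL} is used.

The last section gives two examples.

\section{Preliminaries}

\subsection{Comparability by character of recurrence}

Let $X,Y$ be complete metric spaces. For $\varphi\in C(\mathbb R,X)$, let $\mathfrak M_\varphi$ (respectively, $\mathfrak M^u_\varphi$) be the set of sequences $\{t_n\}\subset\mathbb R$ along which $\varphi^{t_n}$ converges uniformly on compact intervals (respectively, uniformly on $\mathbb R$). The next theorem explains the interest of these sets. It plays no part in the proof of Theorem \ref{main}. The classes of functions named in it are defined in \cite[\S2.2]{CL}.

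\begin{theorem}[{\cite[Ch.~II]{Sch72}, \cite{Sch75}}]\label{Sch}
Let $\varphi\in C(\mathbb R,X)$ and $\psi\in C(\mathbb R,Y)$ satisfy $\mathfrak M_\psi\subseteq\mathfrak M_\varphi$.
\begin{enumerate}
\item Each of the following properties passes from $\psi$ to $\varphi$: stationarity, $\tau$-periodicity, quasi-periodicity with given frequencies, Bohr almost periodicity, Bohr almost automorphy, Birkhoff recurrence, Lagrange stability, Levitan almost periodicity, almost recurrence, Poisson stability.
\item If $\psi$ is Lagrange stable, the same holds for pseudo-periodicity and pseudo-recurrence.
\end{enumerate}
\end{theorem}

\subsection{Processes and stochastic integrals}

Let $(H,|\cdot|)$ be a real separable Hilbert space and $W$ a two-sided standard real Brownian motion. Let $\mathcal F_t$ be the completed $\sigma$-algebra generated by the increments $W(u)-W(v)$, $u,v\le t$. (This is how the filtration of \cite{CL} has to be read for $t<0$, so that later increments are independent of $\mathcal F_t$.) We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb P,H)$, and for a process $x$ we put
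\[
\|x\|_{\infty,p}:=\sup_{t\in\mathbb R}\|x(t)\|_p\in[0,\infty].
\]
Let $\mathcal X$ be the Banach space of adapted processes in $C_b(\mathbb R,L^2(\mathbb P,H))$, with the norm $\|\cdot\|_{\infty,2}$. Its elements have predictable versions, which we use as integrands; see \cite{DZ} for this and for the It\^o integral in $H$.

For a predictable $H$-valued process $\gamma$ with $\int_{\mathbb R}\|\gamma(s)\|_2^2ds<\infty$ we have
\begin{equation}\label{BDG}
\Big\|\int_{\mathbb R}\gamma(s)\,dW(s)\Big\|_p^2\le c_p\int_{\mathbb R}\|\gamma(s)\|_p^2\,ds\qquad(p=2,4).
\end{equation}
For $p=2$ this is It\^o's isometry, and $c_2=1$. For $p=4$ it is the Burkholder--Davis--Gundy inequality $\mathbb E|\int\gamma\,dW|^4\le c_4^2\,\mathbb E(\int|\gamma|^2ds)^2$ (see e.g.\ \cite{MR}), followed by Minkowski's inequality. The value of the absolute constant $c_4$ will not matter.

Let $\mathcal P(H)$ be the space of Borel probability measures on $H$, with the complete metric
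\[
\beta(\mu,\mu'):=\sup\Big\{\Big|\int\phi\,d\mu-\int\phi\,d\mu'\Big|:\ \sup|\phi|+Lip(\phi)\le1\Big\}.
\]
For $H$-valued random variables $\eta,\zeta$ the definition gives
\begin{equation}\label{beta}
\beta(\operatorname{law}\eta,\operatorname{law}\zeta)\le\|\eta-\zeta\|_2.
\end{equation}
Hence for $x\in\mathcal X$ the function $\mu_x(t):=\operatorname{law}x(t)$ belongs to $C(\mathbb R,\mathcal P(H))$. As in \cite{CL}, we write $\tilde{\mathfrak M}_x:=\mathfrak M_{\mu_x}$ and $\tilde{\mathfrak M}^u_x:=\mathfrak M^u_{\mu_x}$.

\subsection{The Wiener shift}

Adapted processes are functions of the path of $W$. So we may take for $\Omega$ the space $\{\omega\in C(\mathbb R,\mathbb R):\omega(0)=0\}$ with the Wiener measure, and $W(t,\omega)=\omega(t)$. The maps $\vartheta_h\omega:=\omega(\cdot+h)-\omega(h)$ preserve this measure. Following \cite{R}, we put
\[
(S_hx)(t):=x(t+h)\circ\vartheta_{-h}.
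\]
Since $(W(b)-W(a))\circ\vartheta_{-h}=W(b-h)-W(a-h)$, the operator $S_h$ preserves adaptedness. It is thus a linear isometry of $\mathcal X$, and $S_hx$ has the same finite-dimensional distributions as $x(\cdot+h)$. Moreover, for $\gamma$ as in \eqref{BDG},
\begin{equation}\label{shiftint}
\Big(\int_{\mathbb R}\gamma\,dW\Big)\circ\vartheta_{-h}=\int_{\mathbb R}S_h\gamma\,dW.
\end{equation}
Indeed, if $\gamma=\eta\mathbf 1_{(a,b]}$ with $\eta$ $\mathcal F_a$-measurable, both sides equal $(\eta\circ\vartheta_{-h})(W(b-h)-W(a-h))$. The general case follows by linearity and It\^o's isometry.

\section{Linear equations}

From now on $A$ generates a $C_0$-semigroup $\{U(t)\}_{t\ge0}$ on $H$ which is exponentially stable:
\[
\|U(t)\|\le\mathcal Ne^{-\nu t}\quad(t\ge0),\qquad \mathcal N,\nu>0.
\]

\begin{definition}\rm
Let $f,g\in\mathcal X$. An adapted process $x$ is a \emph{(mild) solution} of
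\begin{equation}\label{LSDE}
dx(t)=(Ax(t)+f(t))dt+g(t)dW(t)
\end{equation}
if for all $t\ge t_0$
\begin{equation}\label{mild}
x(t)=U(t-t_0)x(t_0)+\int_{t_0}^tU(t-s)f(s)ds+\int_{t_0}^tU(t-s)g(s)dW(s).
\end{equation}
Solutions of \eqref{SDE} are defined by the same formula with $f(s)=F(s,x(s))$ and $g(s)=G(s,x(s))$.
\end{definition}

For $f,g\in\mathcal X$ and $p=2,4$ put
\begin{gather*}
\mathbb G(f,g)(t):=\int_{-\infty}^tU(t-s)f(s)ds+\int_{-\infty}^tU(t-s)g(s)dW(s),\\
\kappa_p:=\mathcal N\Big(\frac1\nu+\sqrt{\frac{c_p}{2\nu}}\Big).
\end{gather*}

\begin{lemma}\label{lin}
Let $f,g\in\mathcal X$ and $u:=\mathbb G(f,g)$.
\begin{enumerate}
\item For $p=2,4$ and $t\in\mathbb R$,
\begin{equation}\label{est}
\|u(t)\|_p\le\mathcal N\int_{-\infty}^te^{-\nu(t-s)}\|f(s)\|_p\,ds
+\mathcal N\Big(c_p\int_{-\infty}^te^{-2\nu(t-s)}\|g(s)\|_p^2\,ds\Big)^{1/2}.
\end{equation}
In particular $\|u\|_{\infty,p}\le\kappa_p\max\{\|f\|_{\infty,p},\|g\|_{\infty,p}\}$.
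\item The process $u$ belongs to $\mathcal X$ and is the only solution of \eqref{LSDE} in $\mathcal X$.
\item $S_hu=\mathbb G(S_hf,S_hg)$ for every $h\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Apply Minkowski's inequality to the first integral and \eqref{BDG} to the second.

(ii). The process $u$ is adapted, and it is bounded by (i). If $t_n\to t$, the integrands $\mathbf 1_{s<t_n}U(t_n-s)f(s)$ and $\mathbf 1_{s<t_n}U(t_n-s)g(s)$ converge in $L^2(\mathbb P,H)$, for each $s\ne t$, to those defining $u(t)$. Their norms are at most $Ce^{\nu s}\mathbf 1_{s<C}$ for some constant $C$. By dominated convergence and It\^o's isometry, $u(t_n)\to u(t)$, so $u\in\mathcal X$. Splitting the integrals at $t_0$ and using the semigroup property gives \eqref{mild} for $u$. Conversely, if $x\in\mathcal X$ satisfies \eqref{mild}, then letting $t_0\to-\infty$ gives $x=u$.

(iii). The operator $S_h$ takes the integrand $s\mapsto\mathbf 1_{s<t+h}U(t+h-s)g(s)$ to $s\mapsto\mathbf 1_{s<t}U(t-s)(S_hg)(s)$, and likewise for $f$. Use \eqref{shiftint} for the stochastic integral and a change of variable for the other one.
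\end{proof}

\section{Semi-linear equations}

We now turn to equation \eqref{SDE}. Fix $A_0,\mathcal L\ge0$ such that
\begin{equation}\label{small}
q:=\kappa_2\mathcal L<1,\qquad\text{that is,}\qquad
\mathcal L<\frac{\nu}{\mathcal N(1+\sqrt{\nu/2})},
\end{equation}
and put $r_0:=\kappa_2A_0/(1-q)$.

\begin{definition}\rm
Let $\Theta$ be the set of pairs $\theta=(F,G)$ of continuous maps $\mathbb R\times H\to H$ such that, for all $t\in\mathbb R$ and $x,y\in H$,
\begin{enumerate}
\item[(C1)] $|F(t,0)|,\ |G(t,0)|\le A_0$;
\item[(C2)] $|F(t,x)-F(t,y)|,\ |G(t,x)-G(t,y)|\le\mathcal L|x-y|$.
\end{enumerate}
Put $\theta^h(t,x):=\theta(t+h,x)$. We write $\{t_n\}\in\mathfrak M_\theta$ (respectively, $\{t_n\}\in\mathfrak M^u_\theta$) if $\theta^{t_n}$ converges uniformly on bounded subsets of $\mathbb R\times H$ (respectively, uniformly on $\mathbb R\times Q$ for each bounded $Q\subset H$). A solution $\xi\in\mathcal X$ of \eqref{SDE} is \emph{uniformly comparable in distribution} if $\mathfrak M_\theta\subseteq\tilde{\mathfrak M}_\xi$.
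\end{definition}

The set $\Theta$ is invariant under translations and closed under uniform convergence on bounded sets. If $\theta=(F,G)\in\Theta$ and $x\in\mathcal X$, then $F(\cdot,x(\cdot))$ and $G(\cdot,x(\cdot))$ lie in $\mathcal X$. Indeed, they are adapted and $L^2$-bounded, and
\[
\|F(s,x(s))-F(t,x(t))\|_2\le\mathcal L\|x(s)-x(t)\|_2+\|F(s,x(t))-F(t,x(t))\|_2
\]
tends to $0$ as $s\to t$ by dominated convergence; the same holds for $G$. So we can define $\Phi_\theta:\mathcal X\to\mathcal X$ and the Picard iterates $\xi_{\theta,k}$ by
\[
\Phi_\theta x:=\mathbb G\big(F(\cdot,x(\cdot)),G(\cdot,x(\cdot))\big),\qquad
\xi_{\theta,0}:=0,\qquad\xi_{\theta,k+1}:=\Phi_\theta\xi_{\theta,k}.
\]

\begin{lemma}\label{picard}
For each $\theta\in\Theta$, equation \eqref{SDE} has exactly one solution $\xi_\theta$ in $\mathcal X$. There are finite constants $M_k$, independent of $\theta$, such that for all $k\ge0$ and $h\in\mathbb R$
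\begin{gather}
\|\xi_\theta-\xi_{\theta,k}\|_{\infty,2}\le q^kr_0,\qquad\|\xi_{\theta,k}\|_{\infty,4}\le M_k,\label{iter}\\
S_h\xi_\theta=\xi_{\theta^h}.\label{shift}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lin}-(ii), the solutions in $\mathcal X$ are the fixed points of $\Phi_\theta$. By Lemma \ref{lin}-(i), for $x,y\in\mathcal X$ and $p=2,4$,
\[
\|\Phi_\theta x-\Phi_\theta y\|_{\infty,2}\le q\|x-y\|_{\infty,2},\qquad
\|\Phi_\theta x\|_{\infty,p}\le\kappa_p(A_0+\mathcal L\|x\|_{\infty,p}).
\]
The first inequality gives a unique fixed point $\xi_\theta$, with $\|\xi_\theta-\xi_{\theta,k}\|_{\infty,2}\le q^k\|\xi_\theta\|_{\infty,2}$. The second gives $\|\xi_\theta\|_{\infty,2}\le r_0$ when $p=2$. When $p=4$, it shows that we can take $M_0=0$ and $M_{k+1}=\kappa_4(A_0+\mathcal LM_k)$. Finally, $S_h\Phi_\theta=\Phi_{\theta^h}S_h$ by Lemma \ref{lin}-(iii), so $S_h\xi_\theta$ is the fixed point of $\Phi_{\theta^h}$.
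\end{proof}

The next proposition is the heart of the proof. Neither of the two sequences in it is assumed to converge.

\begin{prop}\label{key}
Let $\theta_n=(F_n,G_n)$ and $\theta_n'=(F_n',G_n')$ be sequences in $\Theta$ such that $\theta_n-\theta_n'\to0$ uniformly on bounded subsets of $\mathbb R\times H$. Then $\|\xi_{\theta_n}(t)-\xi_{\theta_n'}(t)\|_2\to0$ for every $t\in\mathbb R$.
\end{prop}

\begin{proof}
Put
\[
\varepsilon_n(s):=\sup_{x\in H}\frac{|F_n(s,x)-F_n'(s,x)|+|G_n(s,x)-G_n'(s,x)|}{1+|x|^2}.
\]
The numerator is at most $4(A_0+\mathcal L|x|)$, and it tends to $0$ uniformly on balls. Hence $\varepsilon_n(s)\to0$ for each $s$.

We show by induction on $k$ that
\begin{equation}\label{ind}
\lim_{n\to\infty}\|\xi_{\theta_n,k}(t)-\xi_{\theta_n',k}(t)\|_2=0\qquad\text{for every }t\in\mathbb R.
\end{equation}
This is trivial for $k=0$. Assume it for $k$, and write $y_n:=\xi_{\theta_n,k}$ and $y_n':=\xi_{\theta_n',k}$. Then $\xi_{\theta_n,k+1}-\xi_{\theta_n',k+1}=\mathbb G(f_n,g_n)$, where
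\[
f_n(s):=F_n(s,y_n(s))-F_n'(s,y_n'(s)),\qquad g_n(s):=G_n(s,y_n(s))-G_n'(s,y_n'(s)).
\]
Both $|f_n(s)|$ and $|g_n(s)|$ are at most $\mathcal L|y_n(s)-y_n'(s)|+\varepsilon_n(s)(1+|y_n'(s)|^2)$. So the fourth moment bound in \eqref{iter} gives, for each $s$,
\[
\|f_n(s)\|_2,\ \|g_n(s)\|_2\le\mathcal L\|y_n(s)-y_n'(s)\|_2+\varepsilon_n(s)(1+M_k^2)\longrightarrow0.
\]
These norms are also bounded by $2(A_0+\mathcal LM_k)$. Dominated convergence in \eqref{est}, with $p=2$, now gives \eqref{ind} for $k+1$.

By \eqref{ind} and \eqref{iter}, $\limsup_n\|\xi_{\theta_n}(t)-\xi_{\theta_n'}(t)\|_2\le2q^kr_0$ for every $k$. It remains to let $k\to\infty$.
\end{proof}

\begin{theorem}\label{main}
Let the semigroup $\{U(t)\}_{t\ge0}$ be exponentially stable, and let $F,G\in C(\mathbb R\times H,H)$ satisfy {\rm(C1)} and {\rm(C2)} with $\mathcal L$ as in \eqref{small}. Then:
\begin{enumerate}
\item equation \eqref{SDE} has a unique solution $\xi\in\mathcal X$, and $\|\xi(t)\|_2\le r_0$ for all $t$;
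\item this solution has the following properties:
\begin{enumerate}
\item $\mathfrak M^u_{(F,G)}\subseteq\tilde{\mathfrak M}^u_\xi$;
\item it is uniformly comparable in distribution.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\theta:=(F,G)$. Statement (i) is contained in Lemma \ref{picard}, with $\xi=\xi_\theta$.

We prove (a) and (b) together. In case (a), let $\{t_n\}\in\mathfrak M^u_\theta$ and $I=\mathbb R$. In case (b), let $\{t_n\}\in\mathfrak M_\theta$ and let $I$ be any compact interval. Let $\tilde\theta\in\Theta$ be the limit of $\theta^{t_n}$, and take any sequence $\{s_n\}\subset I$. In both cases $\theta^{t_n+s_n}-\tilde\theta^{s_n}\to0$ uniformly on bounded subsets of $\mathbb R\times H$. By \eqref{shift} and Proposition \ref{key},
\[
\|\xi_{\theta^{t_n}}(s_n)-\xi_{\tilde\theta}(s_n)\|_2
=\|\xi_{\theta^{t_n+s_n}}(0)-\xi_{\tilde\theta^{s_n}}(0)\|_2\longrightarrow0.
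\]
Since $\{s_n\}$ is arbitrary and $\xi_{\theta^{t_n}}=S_{t_n}\xi$, this means that
\begin{equation}\label{conv}
\sup_{t\in I}\|(S_{t_n}\xi)(t)-\xi_{\tilde\theta}(t)\|_2\longrightarrow0.
\end{equation}
But $(S_{t_n}\xi)(t)$ has the law of $\xi(t+t_n)$. By \eqref{beta}, $\mu_\xi(t+t_n)\to\mu_{\xi_{\tilde\theta}}(t)$ uniformly in $t\in I$, as required.
\end{proof}

\begin{remark}\rm
\begin{enumerate}
\item Theorem \ref{main} contains \cite[Theorem 4.6]{CL}. Part (i) is stated there for $\mathcal L<\nu/(\mathcal N\sqrt{2+\nu})$, with existence and uniqueness in the ball of radius
\[
r=\frac{\mathcal NA_0\sqrt{2+\nu}}{\nu-\mathcal N\mathcal L\sqrt{2+\nu}}.
\]
Part (ii) is stated there for $\mathcal L<\nu/(2\mathcal N\sqrt{1+\nu})$ and under the further condition
\begin{enumerate}
\item[(C3)] $F$ and $G$ are continuous in $t$, uniformly for $x$ in bounded sets.
\end{enumerate}
Since $1+\sqrt{\nu/2}\le\sqrt{2+\nu}<2\sqrt{1+\nu}$, either bound on $\mathcal L$ implies \eqref{small}, and $r_0\le r$. Under (C3), our sets $\mathfrak M_{(F,G)}$ and $\mathfrak M^u_{(F,G)}$ are those of \cite{CL}.
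\item By \eqref{conv}, all finite-dimensional distributions of $\xi(\cdot+t_n)$ converge to those of the bounded solution of the limit equation.
\end{enumerate}
\end{remark}

\begin{coro}\label{cor}
In the setting of Theorem \ref{main}, assume also {\rm(C3)}. Suppose that $F$ and $G$ jointly have one of the properties in Theorem \ref{Sch}-{\rm(i)}, in $t$ and uniformly for $x$ in bounded sets. Then $\xi$ has the same property in distribution. If $F$ and $G$ are jointly Lagrange stable, this also holds for pseudo-periodicity and pseudo-recurrence.
\end{coro}

\begin{proof}
Let $Y$ be the space of continuous maps $H\to H\times H$ that are bounded on bounded sets, with a complete metric for uniform convergence on bounded sets. By (C3), the function $\psi(t):=(F(t,\cdot),G(t,\cdot))$ lies in $C(\mathbb R,Y)$, and the hypothesis means that $\psi$ has the property in question. Since $\mathfrak M_\psi=\mathfrak M_{(F,G)}\subseteq\mathfrak M_{\mu_\xi}$, Theorem \ref{Sch} applies with $\varphi=\mu_\xi$.
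\end{proof}

\section{Applications}

The first example shows that the fourth moment bound for the iterates need not extend to the solution. The proof above is unaffected, because $n\to\infty$ before $k\to\infty$.

\begin{example}\rm
Take the scalar equation
\[
dx=(-8x+1)\,dt+\tfrac52\,x\,dW.
\]
Here $\mathcal N=1$, $\nu=8$ and $\mathcal L=5/2$, while the bound in \eqref{small} is $8/3$. By Corollary \ref{cor}, the law of the bounded solution does not depend on $t$, so it is the invariant law of this diffusion. Its density on $(0,\infty)$ is proportional to $x^{-114/25}e^{-8/(25x)}$, and hence $\mathbb E|\xi(t)|^4=\infty$.
\end{example}

\begin{example}\rm
Let $a\in C(\mathbb R,[-1,1])$. On $H=L^2(0,1)$, take the heat equation with Dirichlet boundary condition
\[
du=\Big(\frac{\partial^2u}{\partial y^2}+1+\sin u\Big)dt+3a(t)\,u\,dW.
\]
Here $\mathcal N=1$, $\nu=\pi^2$, $A_0=1$, $\mathcal L=3$ and $\mathfrak M_{(F,G)}=\mathfrak M_a$. Condition \eqref{small} holds, since $\pi^2/(1+\pi/\sqrt2)>3.06$; the comparability statement of \cite{CL} would require $\mathcal L<1.5$. By Theorems \ref{main} and \ref{Sch}, there is a unique bounded solution, and it has in distribution each property of $a$ listed in Theorem \ref{Sch}-(i).
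\end{example}

\end{document}
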